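\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{prob}{Problem}[section]
\newtheorem{exam}{Example}[section]

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\op}[2]{|#1\rangle\langle #2|}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\hs}{\mathcal{H}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\GL}{\mathrm{GL}}

\begin{document}
\title{Eventual Reachability of Quantum Systems is Equivalent to the Skolem Problem}
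\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the problem of deciding whether all paths of a quantum automaton eventually enter a given finite union of subspaces. This is the case left open in Li and Ying's classification of quantum reachability problems. We prove that it is Turing equivalent to the Skolem problem when the actions are arbitrary super-operators, and to the Skolem problem for simple sequences with roots on the unit circle when they are unitary. It is decidable outright for unitary automata whose target subspaces have dimension at most four. These results rest on a theorem about arbitrary matrices with algebraic entries: if some infinite product keeps a vector off a hyperplane, then so does an ultimately periodic one.
\end{abstract}

\section{Introduction}

Many questions in the verification of quantum programs, termination among them, ask whether the executions of a system visit a given set of states \cite{LYY14}. Li and Ying \cite{LY14} studied four such properties for unitary automata: a boolean combination $f$ of subspaces may be required to hold eventually, globally, ultimately forever, or infinitely often, along every path. They showed that all four are undecidable, and that the last three are decidable if $f$ is \emph{positive}, that is, free of negation. They left two questions open: eventual reachability $\F f$ for positive $f$, and the extension of the theory to super-operators.

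Yu \cite{Yu} extended the three decidability results to super-operators. He also showed that, for \emph{deterministic} programs, eventual reachability is equivalent to the Skolem problem, which asks whether a linear recurrence sequence has a zero. The Skolem problem is decidable up to order four \cite{MST84,Ver85,Bac25} and open in general. It is decidable for simple sequences under the Skolem conjecture and the $p$-adic Schanuel conjecture \cite{BLN22}, and for all sequences under a strengthening of Cram\'er's conjecture \cite{LOW26}.

With two or more actions there are uncountably many paths, and to our knowledge no decision procedure was known even with an oracle for the Skolem problem. There was also reason to expect undecidability: whether \emph{some} path reaches a subspace is undecidable \cite{BJKP05}. We show that, when \emph{all} paths must reach the target, nondeterminism does not change the Turing degree of the problem.

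\subsection{Contributions of the paper}
\begin{itemize}
\item We prove that if $\F f$ fails for a positive $f$, then it fails on a path whose sequence of actions is ultimately periodic. The matrices describing the actions need not be unitary, diagonalisable or invertible.
\item We deduce that $\F f$ for positive $f$ is Turing equivalent to the Skolem problem, and we identify the special case of the Skolem problem that corresponds to unitary automata. We do not prove decidability in all dimensions, since by this equivalence that amounts to solving the Skolem problem. We do obtain decidability under the conjectures above, and unconditionally in low dimension.
\item We show that the result does not extend to all negation-free properties: for super-operators, $\G V\vee\F W$ is undecidable, where $\G$ means ``globally'' and $V,W$ are subspaces.
\end{itemize}

Several ingredients have precedents. Zariski closures of matrix semigroups are used in \cite{BJKP05,HOPW18}, and Noetherian arguments for programs with disequality guards in \cite{MS04}. Repeating a loop that moves away from the obstacles is the idea behind the analysis of vector addition systems \cite{KM69}. Appendix B uses Skolem's $p$-adic interpolation, and the use of small integer differences in Appendices B and D follows D\"orge \cite{Dor27}. The one deep input to the periodicity theorem is a bound of Schlickewei and Schmidt \cite{SS00}.

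\subsection{Organization of the paper}
Sec.~\ref{sec:main} gives the definitions and states the results. Sec.~\ref{sec:skolem} derives the algorithmic results from the periodicity theorem, which is proved in Sec.~\ref{sec:per}. Sec.~\ref{sec:con} lists what remains open. Four technical lemmas are proved in the Appendix.

\section{Basic Definitions and Main Results}\label{sec:main}
\subsection{Reachability of Quantum Automata}
\begin{defn}
A quantum automaton $\A=(\hs,Act,\{\E_\alpha\},\hs_{ini})$ consists of a finite-dimensional Hilbert space $\hs$, a finite set $Act$ of actions, a completely positive trace-preserving super-operator $\E_\alpha$ for each $\alpha\in Act$, and a nonzero subspace $\hs_{ini}$. It is \emph{unitary} if each $\E_\alpha$ has the form $\rho\mapsto U_\alpha\rho U_\alpha^\dagger$.
\end{defn}

A path starts in a state $\op{\psi}{\psi}$ with $\ket\psi\in\hs_{ini}$ and applies an infinite sequence of actions. A state satisfies a subspace $V$ if its support lies in $V$. Conjunction of subspaces is intersection, so a positive formula can be written as $f=V_1\vee\cdots\vee V_m$, with boolean disjunction. We write $\A\models\F f$ if every path contains a state satisfying $f$.

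\begin{prob}\label{prob:F}
Given $\A$ and a positive formula $f$, decide whether $\A\models\F f$.
\end{prob}

As in \cite{LY14}, the input matrices (Kraus operators and projections) have entries in $\Q(\mathrm i)$. The \emph{Skolem problem} asks whether a given rational linear recurrence sequence has a zero term. The \emph{unitary Skolem problem} is its restriction to recurrences whose characteristic roots are simple and of modulus $1$.

\subsection{Safe Words}
A \emph{linear system} consists of square matrices $M_\alpha$ $(\alpha\in Act)$, a column vector $x_0$ and a row vector $\varphi$. For a word $s=\alpha_1\cdots\alpha_n$ put $M_s=M_{\alpha_n}\cdots M_{\alpha_1}$, and define $\E_s$ likewise.

\begin{defn}
A finite or infinite word is \emph{safe from} a vector $x$ if $\varphi M_sx\ne0$ for each of its proper prefixes $s$, including the empty one. It is \emph{safe} if it is safe from $x_0$.
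\end{defn}

\begin{lem}\label{lem:lin}
Let $P_{ini}$ and $P_i^\perp$ be the projections onto $\hs_{ini}$ and $V_i^\perp$. One can compute a linear system with
\begin{equation}\label{eq:lin}
\varphi M_sx_0=\prod_{i=1}^m\tr\big(P_i^\perp\E_s(P_{ini})\big).
\end{equation}
An infinite word is safe iff it labels a path of $\A$ on which $f$ never holds. If $\A$ is unitary, so are the $M_\alpha$.
\end{lem}
\textit{Proof:} Let $M_\alpha$ be the $m$th tensor power of the matrix of $\E_\alpha$, and take the corresponding tensor products for $x_0$ and $\varphi$. The vectors $\ket\psi\in\hs_{ini}$ for which $\E_s(\op\psi\psi)$ satisfies $V_i$ are those mapped into $V_i$ by all Kraus operators of $\E_s$. They form a subspace, which equals $\hs_{ini}$ exactly when the $i$th factor in (\ref{eq:lin}) vanishes. The claim follows because $\hs_{ini}$ is not a countable union of proper subspaces. $\Box$

\subsection{An Illustrative Example}
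\begin{exam}{\rm
Let $U$ be the qubit operator with eigenvectors $\ket\pm$ and eigenvalues $1$ and $(3+4\mathrm i)/5$, which serves as a counter in \cite{LY14}. Start in $\ket0\ket0$ and allow the actions $U\otimes I$ and $I\otimes U$. A path is a walk on pairs $(m,n)$ that increases one coordinate at a time.

The subspace spanned by $U\ket0\otimes\ket0$ is the single obstacle $(1,0)$, and a path can go around it. The subspace $U^5\ket0\otimes\C^2$ is the line $m=5$, which no path can cross without touching. We call such an obstacle a \emph{wall}. Non-unitary matrices also give obstacles such as the parabola $n=m^2$, which separates the plane but can be crossed between its lattice points. Our proof shows that, from a sufficiently general state, a suitable periodic path avoids every obstacle except the walls.
}\end{exam}

\subsection{Main Theorems}
\begin{thm}[Periodicity]\label{thm:per}
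If a linear system with algebraic entries has a safe infinite word, then it has a safe word of the form $sw^\omega$.
\end{thm}

\begin{thm}[Equivalence]\label{thm:eq}
Problem~\ref{prob:F} is Turing equivalent to the Skolem problem. Its restriction to unitary automata is Turing equivalent to the unitary Skolem problem.
\end{thm}

\begin{thm}[Decidability]\label{thm:dec}
Problem~\ref{prob:F} is decidable in each of these cases:
\begin{enumerate}
\item $\A$ is unitary and $\dim V_i\le4$ for all $i$, with $\dim\hs$ arbitrary;
\item $\A$ is unitary and $\dim\hs\le5$;
\item $\dim\hs=2$.
\end{enumerate}
\end{thm}

\begin{thm}[Undecidability]\label{thm:und}
Given a quantum automaton and subspaces $V,W$, it is undecidable whether every path satisfies $\G V\vee\F W$, that is, either stays in $V$ or reaches $W$.
\end{thm}

\section{Relating Eventual Reachability to the Skolem Problem}\label{sec:skolem}
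In this section we assume Theorem~\ref{thm:per} and prove the other three theorems.

\subsection{Reduction to the Skolem Problem}
Form the linear system of Lemma~\ref{lem:lin}. For $n=1,2,\dots$ do the following.
\begin{enumerate}
\item If no word of length $n$ is safe, answer $\A\models\F f$.
\item For all words $s,w$ with $|s|\le n$ and $1\le|w|\le n$, test whether $sw^\omega$ is safe. If one of them is, answer $\A\not\models\F f$.
\end{enumerate}
Both answers are correct by Lemma~\ref{lem:lin}. The procedure halts by K\"onig's lemma if there is no safe infinite word, and by Theorem~\ref{thm:per} if there is one.

The word $sw^\omega$ is safe iff $s$ is safe and, for each proper prefix $s'$ of $w$, the sequence $t\mapsto\varphi M_{s'}M_w^tM_sx_0$ has no zero. By (\ref{eq:lin}) this is a rational linear recurrence sequence, so step 2 consists of finitely many Skolem queries. If $\A$ is unitary then $M_w$ is unitary, and these are unitary Skolem queries.

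\subsection{Reduction from the Skolem Problem}\label{sub:conv}
Any rational linear system can be simulated by super-operators. Scale the $M_\alpha$ to have norm less than $1$. Diagonalising the positive definite form $I-M_\alpha^TM_\alpha$ and using the four-square theorem, write it as a sum of matrices $bb^T$ with rational vectors $b$. Add a basis vector $\ket\bot$, and let $\E_\alpha$ have the Kraus operators $M_\alpha\oplus0$, $\op\bot\bot$ and all the $\op\bot b$. For every subspace $X$,
\begin{equation}\label{eq:sim}
\E_s(\op{x_0}{x_0})\text{ satisfies }X\oplus\C\ket\bot\iff M_sx_0\in X.
\end{equation}
With one action and $X=\ker\varphi$, this reduces the Skolem problem for $\varphi M^tx_0$ to Problem~\ref{prob:F}.

Suppose now that $M$ is rational and diagonalisable, with eigenvalues of modulus $1$. The symmetric solutions of $M^TBM=B$ form a space defined over $\Q$ that contains a positive definite matrix. So a search finds a rational positive definite solution $B$. For every rational $c>0$ there is a rational $4\times4$ matrix $Q$ with $Q^TQ=cI_4$, namely multiplication by a quaternion of norm $c$. Diagonalising $B$, we obtain a rational square matrix $S$ with $S^TS=B\otimes I_4$. Then $U=S(M\otimes I_4)S^{-1}$ is rational and orthogonal, and
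\[
\varphi M^tx_0=(\varphi\otimes e_1^T)S^{-1}\,U^t\,S(x_0\otimes e_1).
\]
This reduces the unitary Skolem problem to the unitary case of Problem~\ref{prob:F}, and proves Theorem~\ref{thm:eq}. $\Box$

\subsection{Decidable Cases}
To prove Theorem~\ref{thm:dec} we carry out step 2 without an oracle, treating each factor of (\ref{eq:lin}) separately. In case 3 each factor is a rational sequence of order at most four, so \cite{MST84,Ver85} apply. Case 2 is trivial if some $V_i=\hs$, and otherwise it is part of case 1.

In case 1 we must decide whether $U^tX\subseteq V$ for some $t\geq0$, where $U$ is unitary, $X$ and $V$ are subspaces, and $\dim V\le4$. Splitting $t$ into residue classes, assume that no quotient of distinct eigenvalues of $U$ is a root of unity. If $V$ contains all eigencomponents of the vectors of a basis of $X$, the answer is yes. Otherwise take a basis vector whose eigencomponents are not all in $V$. On their span, some nonzero linear form vanishes on $V$ and involves at most five of them. Hence each solution $t$ satisfies a nontrivial equation
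\[
c_1\lambda_1^t+\cdots+c_l\lambda_l^t=0,\qquad l\le5,\quad c_i\neq0.
\]
For $l=1$ there are no solutions. For $l\ge2$, Kronecker's theorem gives an absolute value of $\overline\Q$ for which the $\lambda_i$ do not all have the same size. Either the largest or the smallest size is attained at most twice. Since $\bar\lambda_i=\lambda_i^{-1}$, composing the absolute value with complex conjugation exchanges largest and smallest (a device used in \cite{Bac25}). So for some absolute value there are at most two dominant roots. The zeros of a non-degenerate algebraic recurrence sequence with this property have a computable bound \cite{MST84,Ver85,Bac25}, and we test all $t$ up to it. $\Box$

\subsection{Affine Programs and Undecidability of $\G V\vee\F W$}
Consider a program given by a finite control graph. Each edge carries a rational affine update of the variables, and each location carries a rational polynomial that must be nonzero when the location is visited.

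Encode a configuration by the vector of all monomials of bounded degree in the variables, placed in the block belonging to its location. An edge acts linearly on its source block and annihilates the other blocks, and $\varphi$ evaluates the polynomial of the location. The safe infinite words are exactly the infinite runs. The procedure above therefore gives the following, the converse reduction being the case of a single loop.

\begin{cor}
Termination of such programs from a given configuration is Turing equivalent to the Skolem problem.
\end{cor}

To prove Theorem~\ref{thm:und}, let $P\in\Z[y_1,\dots,y_n]$. Start at location 1 with $y=0$ and $t=0$. Location 1 has polynomial $1$, a loop incrementing each $y_i$, and an edge to location 2. Location 2 has polynomial $P(y)^2-1-t$ and a loop incrementing $t$. An infinite run leaving location 1 exists iff $P$ has a zero in $\N^n$, which is undecidable \cite{Mat70}. Apply (\ref{eq:sim}), with $V$ the block of location 1 and $W=\ker\varphi$, both extended by $\ket\bot$. The paths violating $\G V\vee\F W$ are exactly the infinite runs leaving location 1. $\Box$

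\section{Construction of an Ultimately Periodic Safe Word}\label{sec:per}
We now prove Theorem~\ref{thm:per}. Fix a linear system over a number field $K\subset\C$ that has a safe infinite word. On matrices and algebraic groups we use the Zariski topology unless stated otherwise, and we use the basic structure theory of linear algebraic groups \cite{Bor91}. The construction has three stages.
\begin{enumerate}
\item From the safe word we extract loops that act invertibly on a subspace and reach a dense subset of a connected group $H$ (Lemmas~\ref{lem:loops} and \ref{lem:dense}).
\item We show that, from a general reachable point, a suitable word can be repeated until it comes close to a wall (Proposition~\ref{prop:wall}).
\item We use such repetitions to reach a point from which a repeated word moves away from all of its walls (Sec.~\ref{sub:align}).
\end{enumerate}

\subsection{From a Safe Word to an Algebraic Group}
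\begin{lem}\label{lem:loops}
There are a finite safe word $s_0$, a subspace $\II$ defined over $K$ and containing $x=M_{s_0}x_0$, nonempty words $s_1,s_2,\dots$, and an irreducible closed set $C\subseteq\GL(\II)$ with $1\in C$, such that:
\begin{enumerate}
\item for $k\geq1$, the word $s_k$ is safe from $x$, and $M_{s_k}$ restricts to an element $g_k\in C$;
\item each proper closed subset of $C$ contains $g_k$ for only finitely many $k$.
\end{enumerate}
\end{lem}
\textit{Proof:} Let $P_{n,k}$ be the matrix of the segment of the safe word from time $n$ to time $k$, and let $x_n=P_{0,n}x_0$. The rank of $P_{n,k}$ is non-increasing in $k$, and its limit is non-decreasing in $n$. So the limit has the same value $\rho$ for all $n\ge n_0$, say. Write $P_k=P_{n_0,k}$.

Let $C_0$ be minimal among the closed sets of matrices containing $P_k$ for infinitely many $k$. It is irreducible, and each proper closed subset contains $P_k$ for only finitely many $k$. Choose $m_0\ge n_0$ with $P_{m_0}\in C_0$. Choose $m_1>m_0$ so large that $Q=P_{m_0,m_1}$ and $P_{m_1}=QP_{m_0}$ both have rank $\rho$. Let $\II$ be their common image and $s_0$ the prefix of length $m_1$. Let $J$ be a right inverse of $P_{m_1}$, defined on $\II$, and put $\theta(P)=QPJ\in\mathrm{End}(\II)$.

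For $k>m_1$ with $P_k\in C_0$, consider the segment from $m_1$ to $k$ followed by the segment from $m_0$ to $m_1$. This word acts on $\II$ as $\theta(P_k)$. It is safe from $x$ provided that its second segment is safe from $P_kx_{n_0}$. This condition and the invertibility of $\theta(P_k)$ are open conditions on $P_k$. Both hold at $P_{m_0}$, where $\theta=1$, so both hold for all but finitely many of these $k$. Take the resulting words as $s_1,s_2,\dots$, and let $C$ be the closure of $\theta(C_0)\cap\GL(\II)$ in $\GL(\II)$. $\Box$
\smallskip

The closures of $C,C^2,C^3,\dots$ are irreducible and increasing, so they stabilise at a connected algebraic group $H$. If $H$ is trivial then $s_0s_1^\omega$ is safe, so assume that it is not. Let $H'=[H,H]$, and let $\Gamma$ be the group generated by the $g_k$.

Let $\Sigma$ be the set of nonempty concatenations of $s_1,s_2,\dots$. We denote such a word and its matrix on $\II$ by the same symbol, and write products in matrix order, so that the right factor is executed first. The \emph{guards} of $\sigma\in\Sigma$ are the functions $h\mapsto\varphi M_shx$ on $H$, where $s$ is a proper prefix of $\sigma$. We say that $\sigma$ is \emph{enabled at} $h$ if none of its guards vanishes at $h$. The guards of $s_k$ are nonzero at $1$, and every guard is a left translate of one of these. So no guard vanishes identically on $H$.

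Let $R$ be the set of $\sigma\in\Sigma$ that are enabled at $1$. It suffices to find
\begin{equation}\label{eq:goal}
r\in R\text{ and }w\in\Sigma\text{ such that $w$ is enabled at $w^tr$ for all }t\ge0.
\end{equation}

\begin{lem}\label{lem:dense}
$R$ is dense in $H$.
\end{lem}
\textit{Proof:} We show that the products of $m$ words $s_k$ that lie in $R$ are dense in $\overline{C^m}$. For $m=1$ this is Lemma~\ref{lem:loops}. The points of $\overline{C^m}$ at which $s_k$ is enabled form an open set containing $1$, hence a dense open set. So the closure of the set for $m+1$ contains $g_kC^m$ for every $k$, and therefore contains $C^{m+1}$. $\Box$
\smallskip

Call a sequence $(r_k)$ in $R$ \emph{generic} if each proper closed subset of $H$ contains $r_k$ for only finitely many $k$. As the $r_k$ are $K$-points, only the countably many subsets defined over $K$ matter. Thus generic sequences exist by Lemma~\ref{lem:dense}. If $(r_k)$ is generic and $\sigma\in\Sigma$, then $\sigma$ is enabled at $r_k$ for all large $k$, so $\sigma r_k\in R$.

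Call a matrix $g$ \emph{neat} if its eigenvalues generate a torsion-free group. The closure $A(g)$ of $\langle g\rangle$ is then connected. Eigenvalues of an element of $H(K)$ lie in a field of bounded degree, so there is $e\geq1$ such that $g^e$ is neat for all $g\in H(K)$. Put $u_k=g_k^e$.

The groups $A(u_k)$ generate a connected closed subgroup containing $c^e$ for all $c\in C$. By taking logarithms, it contains all $c\in C$ that are close to $1$ in the Euclidean topology. These are dense in $C$, so the subgroup is $H$. Hence $A(u_1),\dots,A(u_q)$ generate $H$ for all $q\ge q_0$, say.

\subsection{Wall Functions}
A \emph{wall function} is a nonzero homomorphism $\eta:\Gamma\to\R$ of one of two kinds:
\begin{enumerate}
\item the real or imaginary part of an algebraic homomorphism $H\to(\C,+)$;
\item the map $\eta_\chi:\Gamma\to\chi(\Gamma)/\text{torsion}\cong\Z$, where $\chi$ is a character of $H$ such that $\chi(\Gamma)$ has rank one.
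\end{enumerate}
In the second case $\chi(\Gamma)$ is finitely generated, because it has finite rank and lies in a number field.

The wall functions span a finite-dimensional real space. This is clear for the first kind. For the second, take a maximal multiplicatively independent family of such characters. The image of $\Gamma$ under this family is finitely generated, and every $\eta_\chi$ factors through it.

Let $E$ be the dual space and $\nu:\Gamma\to E$ the evaluation map. We regard wall functions as linear forms on $E$. Let $\CC_q$ be the convex cone generated by $\nu(u_1),\dots,\nu(u_q)$. The union of the $\CC_q$ contains $\nu(\Sigma)$, which spans $E$. Increasing $q_0$, we may assume that $\CC_q$ has nonempty interior for $q\ge q_0$.

\begin{prop}\label{prop:wall}
For each $q\ge q_0$ there is a finite set $\Phi_q$ of wall functions with the following property. Let $(r_k)$ be generic and let $O\subseteq\CC_q$ be a nonempty open cone. Then there are $w,\sigma\in\Sigma$ with $\nu(w)\in O$, and a constant $c$, such that for infinitely many $k$ the following holds for all $t\ge0$:
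\[
\text{if $w$ is not enabled at }w^t\sigma r_k,\text{ then }|\eta(w^t\sigma r_k)|\le c\text{ for some }\eta\in\Phi_q.
\]
\end{prop}

\subsection{Four Technical Lemmas}
The proofs of these lemmas are in Appendices A--D. The first concerns long products of abelian subgroups.

\begin{lem}\label{lem:prod}
Let $A_0,A_1,\dots$ be a sequence of connected closed abelian subgroups that generate $H$, periodic with period $q$. Let $\mathbf A=A_0\times\cdots\times A_n$, and let $\mu:\mathbf A\to H$ be the product map. For $0\le i\le n-q$, let $\Delta_i$ consist of the tuples with entries $a$ and $a^{-1}$ in positions $i$ and $i+q$, and $1$ elsewhere. If $n$ is large enough, then $\mu$ is dominant, and for every closed subgroup $D\subseteq\mathbf A$ and every $z\in\mathbf A$:
\begin{enumerate}
\item if $D\Delta_i=\mathbf A$ for some $i$, then $\mu(Dz)$ is dense in $H$;
\item if $D$ contains every $\Delta_i$, then the closure of $\mu(Dz)$ contains $H'\mu(z)$.
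\end{enumerate}
\end{lem}

The second provides the period of our word.

\begin{lem}\label{lem:cyc}
Let $q\ge q_0$, let $B\subsetneq H$ be closed, and let $O'\subseteq\R_{>0}^q$ be a nonempty open cone. There is a product of letters $u_1,\dots,u_q$ whose vector of letter counts lies in $O'$ and none of whose cyclic shifts lies in $B$.
\end{lem}

For the third, fix a number field $K'$, a degree bound, finitely many $\beta\in(K'^\times)^n$, and finitely many $\lambda\in K'^\times$ such that no quotient of two of them is a root of unity. Consider the functions on $\Z\times\Z^n$ of the form
\begin{equation}\label{eq:exp}
f=\sum_\lambda f_\lambda,\qquad f_\lambda(t,j)=\lambda^t\sum_\beta P_{\lambda\beta}(t,j)\beta^j,
\end{equation}
where the $P_{\lambda\beta}$ are polynomials over $K'$ within the degree bound. A zero of $f$ is \emph{split} if it is a zero of every $f_\lambda$.

\begin{lem}\label{lem:exp}
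There are $M\ge1$ and, for each $N$, a set $J$ of $N$ positive integers with the following property. For every $f$, all but $O(N^{n-1})$ points $j\in J^n$ are such that each non-split zero $(t,j)$ satisfies
\begin{equation}\label{eq:hyp}
f(t+a\cdot j',\,j+j')=0\quad\text{for all }j'\in M\Z^n,
\end{equation}
for some $a\in M^{-1}\Z^n$. The implied constant does not depend on $f$.
\end{lem}

The fourth explains how obstacles like the parabola are crossed.

\begin{lem}\label{lem:uni}
Let $U$ be a complex unipotent group with $\dim U\ge2$, and let $z\ne1$ be central. Let $Y\subset U$ be an irreducible hypersurface whose stabiliser $\{h:hY=Y\}$ contains no nontrivial normal subgroup of $U$. Let $(r_k)$ be a sequence that meets each proper closed subset of $U$ only finitely often. After passing to a subsequence, there are a nonzero polynomial $G$ on $U\times U$ and a constant $d$ with the following property. If $G(w,h)\ne0$ and $N\ge1$, then for all large $k$ at most $d^2$ values $i\in\{0,\dots,N\}$ admit an integer $t\ge0$ with $w^tz^ihr_k\in Y$.
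\end{lem}

\subsection{Proof of Proposition~\ref{prop:wall}}
\textit{Definition of $\Phi_q$.} Consider the finitely many irreducible components $Y$ of the zero sets in $H$ of the guards of $u_1,\dots,u_q$. Put $S_Y=\{h:hY=Y\}$. If $S_Y$ contains all maximal tori of $H$, let $U_Y$ be the quotient of $H$ by the largest normal subgroup contained in $S_Y$. Then $U_Y$ is unipotent, and $Y$ is the preimage of an irreducible hypersurface of $U_Y$. There are three types of component.
\begin{itemize}
\item \emph{Type 1: $S_Y$ does not contain all maximal tori.} Then the semisimple part of $h$ lies outside $S_Y$ for all $h$ in a dense open subset of $H$. Indeed, a general $h$ has the form $gtvg^{-1}$, with $t$ in a fixed maximal torus and $v$ a unipotent element centralising that torus, and $gtg^{-1}\in S_Y$ is a proper closed condition on $(g,t)$.
\item \emph{Type 2: $\dim U_Y=1$.} Then $Y$ is a fibre of a nonzero homomorphism $H\to(\C,+)$. Put into $\Phi_q$ those of its real and imaginary parts that are nonzero on $\Gamma$.
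\item \emph{Type 3: $\dim U_Y\ge2$.} The image of $\Gamma$ in $U_Y$ is dense and nilpotent, so it contains an element $z_Y\ne1$ central in $U_Y$. If a semigroup generates a nilpotent group, every element of the group is a quotient of two elements of the semigroup \cite{NT63}. So there are $\sigma_Y,\sigma_Y'\in\Sigma$ with $\sigma_Y=z_Y\sigma_Y'$ in $U_Y$.
\end{itemize}

The group $H/H'$ is the product of a torus and a vector group. For each guard $\ell_1$ of $u_1,\dots,u_q$, the set $\{h:\ell_1\text{ vanishes on }H'h\}$ is therefore defined by finitely many functions
\begin{equation}\label{eq:char}
\sum_\chi\chi P_\chi,
\end{equation}
where the $\chi$ are characters and the $P_\chi$ are polynomials on the vector group. Let $\Xi$ be the finite set of quotients of two distinct characters occurring in these functions. Put $\eta_\chi$ into $\Phi_q$ for each $\chi\in\Xi$ such that $\chi(\Gamma)$ has rank one. This completes the definition of $\Phi_q$.

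For $\chi\in\Xi$ let $L_\chi$ be the identity component of the closure of $H'(\Gamma\cap\ker\chi)$. Choose a finite set $F_\chi\subseteq\Gamma\cap\ker\chi$ such that the closure of $H'\langle F_\chi\rangle$ contains $L_\chi$. Choose $q'\ge q$ so large that, for all $\chi\in\Xi$, we have $F_\chi\subseteq\langle g_1,\dots,g_{q'}\rangle$, and $\chi(\langle u_1,\dots,u_{q'}\rangle)$ has rank at least two if $\chi(\Gamma)$ does.
\smallskip

\textit{Step 1: choice of $w$.} Apply Lemma~\ref{lem:uni} to $(U_Y,z_Y)$ for each $Y$ of type 3. Passing to a subsequence of $(r_k)$, we obtain polynomials $G_Y$, which we regard as functions on $H\times H$. Let $B\subsetneq H$ be a closed set that contains
\begin{itemize}
\item all $h$ with semisimple part in $S_Y$, for $Y$ of type 1;
\item all $h$ with $G_Y(h,\cdot)\equiv0$, for $Y$ of type 3.
\end{itemize}
The $e$th power map of $H$ is dominant, so the preimage of $B$ under it is a proper closed set. Apply Lemma~\ref{lem:cyc} to this preimage, and let $w$ be the $e$th power of the resulting word. Then $w$ is neat and no cyclic shift of $w$ lies in $B$. By the choice of letter counts we also arrange that $\nu(w)\in O$.

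Each guard of $w$ has the form $\ell(h)=\ell_1(ph)$. Here $\ell_1$ is a guard of one of $u_1,\dots,u_q$, and $p$ is the product of the letters of $w$ executed before that letter. The element $pwp^{-1}$ is a cyclic shift of $w$.
\smallskip

\textit{Step 2: choice of $\sigma$.} Repeat the list $w,u_1,\dots,u_{q'}$ periodically to get $w_0=w,w_1,\dots,w_n$, with $n$ large enough for Lemma~\ref{lem:prod} to apply to $A_i=A(w_i)$. Let $J$ be given by Lemma~\ref{lem:exp} for the eigenvalues of these matrices, with $N$ to be fixed below. For $j\in J^n$ and $i=(i_Y)$, with $0\le i_Y\le N$ for each $Y$ of type 3, put
\[
\sigma(j,i)=w_1^{j_1}\cdots w_n^{j_n}\cdot\prod_Y\sigma_Y^{i_Y}(\sigma_Y')^{N-i_Y}\cdot\sigma^*.
\]
Once $N$ is fixed, we choose $\sigma^*\in\Sigma$ such that $G_Y(pwp^{-1},p\sigma(j,i))\ne0$ for all $Y,p,j,i$. This is possible because these are finitely many nonempty open conditions and $\Sigma$ is dense.

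For a guard $\ell$ of $w$, and for fixed $i$ and $k$, the function $f(t,j)=\ell(w^t\sigma(j,i)r_k)$ has the form (\ref{eq:exp}), where $\lambda$ runs over the eigenvalues of $w$. Call $(j,i)$ \emph{good} for $k$ if:
\begin{itemize}
\item[(a)] for every guard of $w$, each non-split zero $(t,j)$ satisfies (\ref{eq:hyp});
\item[(b)] $pw^t\sigma(j,i)r_k\notin Y$ for all $t\ge0$, all $p$ and all $Y$ of type 3.
\end{itemize}
By Lemma~\ref{lem:exp}, (a) fails for a proportion $O(1/N)$ of the pairs. In $U_Y$, changing $i_Y$ from $0$ to a given value multiplies $\sigma(j,i)$ by the central element $z_Y^{i_Y}$. So by Lemma~\ref{lem:uni}, (b) also fails for a proportion $O(1/N)$ when $k$ is large. The constants depend neither on $\sigma^*$ nor on $k$. Fix $N$ so large that a good pair exists for all large $k$. Some pair is then good for infinitely many $k$. We restrict to these $k$ and put $\sigma=\sigma(j,i)$.

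Now suppose that a guard $\ell=\ell_1(p\,\cdot)$ of $w$ vanishes at $y=w^t\sigma r_k$, with $t\geq0$. Put $w'=pwp^{-1}$, and let $T$ be the closure of the group generated by the semisimple part of $w'$. It is a torus, since $w$ is neat. The zero $(t,j)$ is split iff $\ell_1$ vanishes on $Tpy$: inserting the $m$th power of the semisimple part multiplies $f_\lambda$ by $\lambda^m$.
\smallskip

\textit{Step 3: split zeros.} The irreducible set $Tpy$ lies in one component $Y$. By (b), $Y$ is not of type 3.

Suppose that $Y$ is of type 1. Since $w'\notin B$, the $T$-invariant closed set $Y'=\{h:Th\subseteq Y\}$ is a proper subset of $Y$, so it has codimension at least two in $H$. From $w'^tp\sigma r_k\in Y'$ we get $p\sigma r_k\in A(w'_u)Y'$, where $w_u'$ is the unipotent part of $w'$. As $\dim A(w'_u)\le1$, this set is not dense. By genericity this case does not occur for large $k$.

So $Y$ is of type 2. Then some $\eta\in\Phi_q$ takes at $py$ a value determined by $Y$, and $\eta(y)$ is bounded independently of $k$ and $t$.
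\smallskip

\textit{Step 4: non-split zeros.} By (a), Eq.~(\ref{eq:hyp}) holds. Put $c=(c_0,\dots,c_n)=(1,-a)$. The lattice $\Lambda=\{(a\cdot j',j'):j'\in M\Z^n\}$ has finite index in $\{m\in\Z^{n+1}:c\cdot m=0\}$. Let $D$ be the closure of its image under $m\mapsto(w_0^{m_0},\dots,w_n^{m_n})\in\mathbf A$. Write $y=\mu(z)y_0$ with $z=(w^t,w_1^{j_1},\dots,w_n^{j_n})$. Then $\ell$ vanishes on $\mu(Dz)y_0$.

Since the $A_i$ are connected, every subgroup of finite index in $\Z^{n+1}$ has dense image in $\mathbf A$. If $c_i\ne c_{i+q'+1}$ for some $i$, it follows that $D\Delta_i=\mathbf A$. By Lemma~\ref{lem:prod}(1), $\ell$ would then vanish on $H$, which is impossible. So $c$ is periodic, and $D$ contains every $\Delta_i$. By Lemma~\ref{lem:prod}(2), applied to each point of $Dz$, the guard $\ell$ vanishes on $H'\mu(D)y$. The set $H'\mu(D)$ is a group. Let $L$ be the identity component of its closure. Then $L$ is normal, $\ell$ vanishes on $Ly$, and
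\begin{equation}\label{eq:L}
\sum_{i=0}^{q'}c_im_i=0\ \Longrightarrow\ \text{a positive power of }w^{m_0}u_1^{m_1}\cdots u_{q'}^{m_{q'}}\text{ lies in }L.
\end{equation}

We claim that some $\chi\in\Xi$ is trivial on $L$. The functions (\ref{eq:char}) belonging to $\ell_1$ vanish on $Lpy$, and $L/H'$ is the product of a torus and a vector group. If the claim were false, the characters in (\ref{eq:char}) would be distinct on this torus, hence linearly independent. Every term of (\ref{eq:char}) would then vanish at $py$. So $\ell_1$ would vanish on $Tpy$, and the zero would be split. This proves the claim.

Since $c_0=1$, (\ref{eq:L}) gives $\chi(u_i)^m=\chi(w)^{mc_i}$ for $i\le q'$ and a suitable $m\ge1$. As $\chi$ is nontrivial and the $u_i$ generate a dense subgroup of the connected group $H$, the number $\chi(w)$ has infinite order and $\chi(\langle u_1,\dots,u_{q'}\rangle)$ has rank one. By the choice of $q'$, the group $\chi(\Gamma)$ has rank one, so $\eta_\chi\in\Phi_q$.

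For $\gamma\in F_\chi$, the element $\gamma^e$ is congruent modulo $H'$ to some $\prod_{i=1}^{q'}u_i^{m_i}$. From $\chi(\gamma)=1$ we get $\sum c_im_i=0$, so a power of $\gamma$ lies in $L$. Therefore $L\supseteq L_\chi$.

The subgroup $\Gamma\cap L_\chi$ has finite index in $\Gamma\cap\ker\chi$, and so $(\Gamma\cap L_\chi)\langle w\rangle$ has finite index in $\Gamma$. Hence $L_\chi y=L_\chi w^m\gamma$ for some $m\in\Z$ and some $\gamma$ in a fixed finite subset of $\Gamma$. Also $L_\chi\langle w\rangle$ is dense in $H$. So there is $h\in L_\chi$, depending only on $\ell,\chi,\gamma$, such that the sequence $m\mapsto\ell(hw^m\gamma)$ is not identically zero. As $w$ is neat, this sequence has finitely many zeros by the Skolem--Mahler--Lech theorem \cite{Lec53}. Our $m$ is one of them. Thus $\eta_\chi(y)=m\,\eta_\chi(w)+\eta_\chi(\gamma)$ is bounded independently of $k$ and $t$. $\Box$

\subsection{Moving Away from the Walls}\label{sub:align}
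Proposition~\ref{prop:wall} gives (\ref{eq:goal}) if $\eta(w)$ and $\eta(r_k)$ have the same sign for all $\eta\in\Phi_q$. We arrange this one scale at a time.

Fix a generic sequence $(r^0_k)$. Passing to a subsequence, write
\[
\nu(r^0_k)=\tau_1(k)\xi_1+\cdots+\tau_n(k)\xi_n+O(1),
\]
where $n\ge0$, the $\xi_i\in E$ are linearly independent, $\tau_i\to\infty$, and $\tau_{i+1}=o(\tau_i)$. To obtain this, take a limit direction $\xi_1$, project orthogonally to it, and repeat while the sequence is unbounded. Put $\tau_{n+1}=1$ and $E_i=\mathrm{span}(\xi_1,\dots,\xi_i)$.

Consider a triple $(q,O,(r_k))$, where $q\ge q_0$, $O\subseteq\CC_q$ is a nonempty open convex cone on which no $\eta\in\Phi_q$ has a zero, and $(r_k)$ is a generic sequence indexed by an infinite set of $k$. Change signs so that each $\eta\in\Phi_q$ is positive on $O$. Call the triple \emph{$i$-aligned} if:
\begin{enumerate}
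\item $\nu(r_k)=\nu(r^0_k)+O(\tau_{i+1}(k))$;
\item $\eta(r_k)$ is bounded below for each $\eta\in\Phi_q$ that vanishes on $E_i$.
\end{enumerate}
Any triple with $r_k=r_k^0$ is $n$-aligned.

\begin{lem}\label{lem:align}
If an $i$-aligned triple exists and $i\ge1$, then an $(i-1)$-aligned triple exists.
\end{lem}
\textit{Proof:} Let $(q,O,(r_k))$ be $i$-aligned. There is $\kappa>0$ such that $|\eta(r_k)|\ge\kappa\tau_i(k)$ for large $k$ and all $\eta\in\Phi_q$ that do not vanish on $E_i$. Let $O_1$ be the nonempty open set of $v\in O$ with $|\eta(v)|<\kappa/2$ for all $\eta\in\Phi_q$.

Modulo $E_{i-1}$, the vectors $\nu(r_k^0)/\tau_i(k)$ tend to $\xi_i$. So $\xi_i+O_1+E_{i-1}$ meets $\nu(r_k^0)/\tau_i(k)+O$ for some $k$. The latter set lies in the interior of $\CC_{\tilde q}$ for some $\tilde q\ge q$. Remove the kernels of the $\eta\in\Phi_{\tilde q}$ from this interior. Some component $\tilde O$ of what remains meets the open set $\xi_i+O_1+E_{i-1}$. Hence
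\[
O_2=\{v\in O_1:\xi_i+v\in\tilde O+E_{i-1}\}
\]
is nonempty and open. Apply Proposition~\ref{prop:wall} to $q$, $(r_k)$ and the cone generated by $O_2$, and restrict to the $k$ that it provides. We obtain $w$ and $\sigma$, with $b\,\nu(w)=v\in O_2$ for some $b>0$.

Let $0\le t\le b\tau_i(k)$. If $\eta\in\Phi_q$ does not vanish on $E_i$, then $|\eta(w^t\sigma r_k)|\ge\kappa\tau_i(k)/2-O(1)$, which exceeds $c$ for large $k$. If $\eta$ vanishes on $E_i$, then $|\eta(w^t\sigma r_k)|\le c$ forces $t$ to be bounded, by condition 2 and $\eta(w)>0$. For bounded $t$ and large $k$, however, $w$ is enabled at $w^t\sigma r_k$ by genericity. So for large $k$ we have $w^t\sigma r_k\in R$ throughout this range of $t$.

We now choose $t_k=b\tau_i(k)-o(\tau_i(k))$ in this range such that $\tilde r_k=w^{t_k}\sigma r_k$ is generic. Let $Z\subsetneq H$ be closed. The descending chain $\bigcap_{0\le t\le m}w^{-t}Z$ stabilises, at $m=m(Z)$ say. Its limit is a closed subset of $Z$ mapped into itself by $w$, and hence onto itself. So if $w^t\sigma r_k\in Z$ for $m(Z)+1$ consecutive values of $t$, then $\sigma r_k\in Z$, which is false for large $k$. Diagonalising over the countably many relevant sets $Z$ gives the $t_k$.

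Finally, $\nu(\tilde r_k)=\nu(r_k^0)+\tau_i(k)(v+o(1))$, so condition 1 holds for $i-1$. If $\eta\in\Phi_{\tilde q}$ is positive on $\tilde O$ and vanishes on $E_{i-1}$, then
\[
\eta(\tilde r_k)=\tau_i(k)\big(\eta(\xi_i+v)+o(1)\big)\to+\infty.
\]
Thus $(\tilde q,\tilde O,(\tilde r_k))$ is $(i-1)$-aligned. $\Box$
\smallskip

\textit{Proof of Theorem~\ref{thm:per}:} By Lemma~\ref{lem:align} there is a $0$-aligned triple $(q,O,(r_k))$. Apply Proposition~\ref{prop:wall} to it. For every $\eta\in\Phi_q$ we have $\eta(w)>0$, and $\eta(r_k)$ is bounded below. So, for the infinitely many $k$ provided, $w$ can fail to be enabled at $w^t\sigma r_k$ only if $t$ is below a bound independent of $k$. By genericity this does not happen for large $k$. Then $r=\sigma r_k$ and $w$ satisfy (\ref{eq:goal}), and the word $s_0$, followed by $r$ and then by $w^\omega$, is safe. $\Box$

\section{Conclusion}\label{sec:con}
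Together with \cite{LY14,Yu}, our results classify the four reachability properties for positive formulas, both for unitary operators and for super-operators. Three are decidable, and the fourth has exactly the Turing degree of the corresponding Skolem problem. An undecidability proof for it would refute the conjecture used in \cite{LOW26}, and a decision procedure would solve the Skolem problem.

Two further questions remain. Our proof gives no bound on the length of the periodic witness, so the complexity of the problem relative to a Skolem oracle is unknown. Also, the proof of Theorem~\ref{thm:und} uses unipotent matrices, and we do not know whether that theorem holds for unitary automata.

\section*{Appendix}
\subsection*{A. Proof of Lemma~\ref{lem:prod}}
Since the $A_i$ are connected and generate $H$, there is $m$ such that the product of any $m$ consecutive ones is dense. In particular $\mu$ is dominant for large $n$.

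(1) For large $n$ there is a block of $m$ consecutive positions disjoint from $[i,i+q]$. Let $z'$ be a tuple that is trivial outside this block. There is $\delta\in\Delta_i$ with $z'\delta\in Dz$. The two nontrivial entries of $\delta$ cancel in the product, so $\mu(z'\delta)=\mu(z')$. These values are dense in $H$.

(2) Call a tuple \emph{balanced} if, in each residue class of positions modulo $q$, its entries multiply to $1$. The balanced tuples form the group generated by the $\Delta_i$. Let $X_l$ be the closure of the set of products of balanced tuples of length $lq$. These sets are irreducible, contain $1$, and satisfy $X_lX_{l'}\subseteq X_{l+l'}$. So they stabilise at a closed subgroup. This subgroup contains all commutators of words in the $A_i$, and hence contains $H'$.

Multiply $z$ by a balanced tuple to obtain $z'\in Dz$ that is trivial outside the last $q$ positions. Then $\mu(z')\in H'\mu(z)$. Inserting balanced tuples in the earlier positions shows, for large $n$, that the closure of $\mu(Dz)$ contains $H'\mu(z')=H'\mu(z)$. $\Box$

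\subsection*{B. Proof of Lemma~\ref{lem:cyc}}
Choose an odd prime $p$ and an embedding $K\subset\Q_p$ such that all $u_i$ $(i\le q)$ are invertible over $\Z_p$. Choose $m$ with $u_i^m\equiv1\pmod p$ for these $i$. After enlarging $B$ by its conjugates under $u_i^{\pm l}$ for $l<m$, it suffices to treat the letters $u_i^m$. So assume that $m=1$. The entries of $u_i^y\in A(u_i)$ are then power series in $y$ that converge on $\Z_p$.

Let $G$ be a polynomial over $K$ that vanishes on the $K$-points of $B$ but not on $H$. Read the indices of the letters modulo $q$, and let $n$ be a large multiple of $q$. The values of $G$ on the cyclic shifts of $u_1^{j_1}\cdots u_n^{j_n}$ are
\[
f_i(s,j)=G\big(u_i^s\,u_{i+1}^{j_{i+1}}\cdots u_n^{j_n}\,u_1^{j_1}\cdots u_{i-1}^{j_{i-1}}\,u_i^{j_i-s}\big),\qquad 1\le i\le n,\quad0\le s\le j_i.
\]
By Lemma~\ref{lem:prod}, which we use over $\overline\Q_p$, each $f_i$ is a nonzero analytic function on $\Z_p^{n+1}$. Apply Weierstrass preparation in $s$, remove repeated factors, and move away from the zeros of the discriminants. We obtain a ball $\Omega\subseteq\Z_p^n$ over which the zeros $s\in\Z_p$ of all the $f_i$ are given by finitely many analytic functions $s_b(j)$.

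No $s_b$ is affine. Suppose that $f_i$ vanishes on $s=a\cdot j+a_0$ for $j\in\Omega$. In terms of the successive exponents $y_0=s,\ y_1=j_{i+1},\ \dots,\ y_n=j_i-s$, this is an open piece of a hyperplane $c\cdot y=a_0$, with $c_0=1-a_i$ and $c_n=-a_i$. Since $q\mid n$, we have $c_l\ne c_{l+q}$ for some $l$. A small ball in $\{c\cdot y=0\}$ is a group. Let $D$ be the closure of its image in $\mathbf A$. Together with $\Z_p(e_l-e_{l+q})$, this ball generates an open subgroup of $\Z_p^{n+1}$, whose image in $\mathbf A$ is dense. So $D\Delta_l=\mathbf A$, and Lemma~\ref{lem:prod}(1) shows that $G$ vanishes on $H$, a contradiction.

We can therefore choose $j^0\in\Omega\cap\N^n$ at which every $s_b$ has nonzero Hessian. Then choose $y\in\N^n$ such that $\partial_y^2s_b(j^0)\ne0$ for all $b$, and such that the letter counts of $u_1^{y_1}\cdots u_n^{y_n}$ lie in $O'$. By van der Waerden's theorem there is $L$ such that every colouring of $\{1,\dots,L\}$ by the indices $b$ has a monochromatic progression of length three.

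Consider $j=j^0+hp^ky$ for $1\le h\le L$. For large $k$ these points lie in $\Omega$, and their letter counts lie in $O'$. Suppose that each of the $L$ words has a cyclic shift in $B$. Then, for some $b$ and some progression $h,h+d,h+2d$, the three values of $s_b$ are integers of size $O(p^k)$. Their second difference is an integer of size $O(p^k)$. By Taylor's formula it equals
\[
d^2p^{2k}\partial_y^2s_b(j^0)+\varepsilon,\qquad|\varepsilon|_p=O(p^{-3k}).
\]
For large $k$ it is thus nonzero and divisible by $p^{2k-O(1)}$, which is impossible. So one of the $L$ words has the required property. $\Box$

\subsection*{C. Proof of Lemma~\ref{lem:exp}}
We use the following form of \cite[Theorem 1]{SS00}.

\begin{thm}[Schlickewei--Schmidt]\label{thm:SS}
Let $P_1,\dots,P_m$ be polynomials in $l$ variables over a number field $K'$, let $\beta_1,\dots,\beta_m\in(K'^\times)^l$, and partition $\{1,\dots,m\}$ into blocks. Let $\Lambda$ be the group of $z\in\Z^l$ with $\beta_i^z=\beta_{i'}^z$ whenever $i$ and $i'$ are in the same block. Consider the $z\in\Z^l$ at which the sum of the terms $P_i(z)\beta_i^z$ over each block vanishes, while no nonempty proper subsum of a block does. If $\Lambda=0$, their number is bounded in terms of $l$, $m$, $[K':\Q]$ and the degrees of the $P_i$.
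\end{thm}

Given a non-split zero $(t,j)$ of $f$, discard the terms of (\ref{eq:exp}) that vanish there, and partition the others into minimal vanishing subsums. There are boundedly many possible partitions. Let $\Lambda\subseteq\Z\times\Z^n$ be the group of the partition. Some block contains two different values of $\lambda$, since the zero is not split. So $\Lambda$ projects injectively to $\Z^n$.

Suppose that $\mathrm{rank}\,\Lambda<n$. Then $\Lambda$ meets the $(t,j_i)$-plane trivially for some $i$. Fix the other $n-1$ coordinates and apply Theorem~\ref{thm:SS} in this plane. For any set $J$ of $N$ integers, such zeros involve only $O(N^{n-1})$ points $j\in J^n$.

Suppose that $\mathrm{rank}\,\Lambda=n$. Then there are $M\geq1$ and $a\in M^{-1}\Z^n$ with $(a\cdot j,j)\in\Lambda$ for all $j\in M\Z^n$. We use one $M$ for all partitions. Choose a prime $p$ such that all the $\lambda$ are units at the primes above $p$, and put $J=\{Mp^m:1\le m\le N\}$. Substituting $t=s+a\cdot j$ gives, for $s\in\Z$ and $j\in M\Z^n$,
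\[
f(s+a\cdot j,j)=\sum_\gamma\gamma(j)e_\gamma(s,j),\qquad e_\gamma(s,j)=\sum_\kappa j^\kappa c_{\gamma\kappa}(s).
\]
Here $\gamma$ runs over the distinct characters $j\mapsto\lambda^{a\cdot j}\beta^j$ of $M\Z^n$, the $j^\kappa$ are monomials, and each $c_{\gamma\kappa}(s)$ is a sum of terms $\lambda^s$ with polynomial coefficients. Each block belongs to a single $\gamma$. So our zero is a zero of every $e_\gamma$, and for some $\gamma$ it is a non-split zero of $e_\gamma$.

Fix that $\gamma$ and write $j_i=Mp^{m_i}$. Then $e_\gamma$ has the form (\ref{eq:exp}) in the variables $(s,m)$, with exponentials $\lambda^sp^{\kappa\cdot m}$. Form a partition and its group $\Lambda'$ as before. Apart from $O(N^{n-1})$ values of $m$, we have $\mathrm{rank}\,\Lambda'=n$. Some block contains two different values of $\lambda$, so by the choice of $p$ every element of $\Lambda'$ has $s$-coordinate zero. Hence $\Lambda'$ has finite index in $0\times\Z^n$, and $\kappa$ is constant on each block. It follows that $s$ is a non-split zero of some $c_{\gamma\kappa}$. By Theorem~\ref{thm:SS} in one variable, this confines $s$ to a set of $O(1)$ values determined by $f$.

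For each of these values $s$, each polynomial $e_\gamma(s,\cdot)$ either is zero or vanishes at only $O(N^{n-1})$ points of $J^n$. Discard the points of the latter kind too. For any remaining zero, all the $e_\gamma(s,\cdot)$ vanish identically, which is (\ref{eq:hyp}). $\Box$

\subsection*{D. Proof of Lemma~\ref{lem:uni}}
Let $\mathfrak u$ and $\mathfrak s$ be the Lie algebras of $U$ and of the stabiliser of $Y$, and put $Z=\log z$. Then $Z\notin\mathfrak s$, because $\exp(\C Z)$ is normal. Also $\mathfrak s+\C Z\ne\mathfrak u$, since otherwise $\mathfrak s$ would be an ideal, hence zero, and $\dim U$ would be $1$.

Let $F$ be an irreducible polynomial defining $Y$, and expand
\[
F(\exp(tX)h)=\sum_{m=0}^da_m(X,h)t^m,\qquad a_d\ne0,\quad d\geq1.
\]
This polynomial in $(t,X,h)$ is irreducible, because $h\mapsto\exp(tX)h$ is an invertible polynomial substitution. So its discriminant in $t$ is nonzero. Let $P$ be this discriminant or one of the nonzero $a_m$. The polynomials $(X,h)\mapsto P(X,hr_k)$ are nonzero and have bounded degree. Scale them to have norm $1$, and pass to a subsequence along which they converge, for each $P$. Let $G(\exp X,h)$ be the product of the limits and of a nonzero linear form in $X$ that vanishes on $\mathfrak s+\C Z$.

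Suppose that $G(w,h)\ne0$, and put $X=\log w$. There is a disc $|\zeta|\le\rho$ on which, for all large $k$, each $P(X+\zeta Z,hr_k)$ is nonzero and varies in modulus by a factor bounded independently of $k$. So the $d$ roots in $t$ of $F(\exp(t(X+\zeta Z))hr_k)$ are nonvanishing holomorphic functions $\theta(\zeta)$ on the disc.

At a root, the two largest of the numbers $|a_m\theta^m|$ are within a factor $d$ of each other. Hence $\log|\theta(\zeta)|$ is within a bounded distance of one of at most $d^2$ numbers that do not depend on $\zeta$. As the disc is connected, $|\theta(\zeta)/\theta(0)|$ is bounded independently of $k$. Cauchy's estimates give, uniformly in $k$ and for $|\zeta|\le\rho/2$,
\begin{equation}\label{eq:root}
\theta(\zeta)=\theta(0)\big(1+b\zeta+O(\zeta^2)\big),\qquad b=O(1).
\end{equation}

Now suppose that $w^tz^ihr_k\in Y$, with $t\in\N$ and $0\le i\le N$. By the assumption on $(r_k)$, the least possible $t$ tends to infinity with $k$. Since $w^tz^i=\exp(t(X+(i/t)Z))$, we have $t=\theta(i/t)$ for one of the roots $\theta$. By (\ref{eq:root}),
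\[
t=\theta(0)+bi+o(1).
\]
For three pairs $(t,i)$ belonging to the same root, the determinant with rows $(1,i,t)$ is therefore an integer of size $o(1)$. So for large $k$ all pairs belonging to one root are collinear.

Suppose that more than $d$ values of $i$ belong to one root. The slope $a=\Delta t/\Delta i$ of their line is $b+o(1)$ and has denominator at most $N$, so it lies in a finite set independent of $k$. The polynomial $(t,i)\mapsto F(\exp(tX+iZ)hr_k)$ has degree at most $d$, so it vanishes on the whole line. Thus $w^tz^ihr_k$ lies in
\[
Y_a=\{y:\exp(\C(aX+Z))\,y\subseteq Y\}.
\]
We have $aX+Z\notin\mathfrak s$, because $Z\notin\mathfrak s$ and $X\notin\mathfrak s+\C Z$. So $Y_a$ is a proper closed subset of $Y$, and $\exp(\C X)Y_a$ is not dense in $U$. But this set contains $z^ihr_k$, which is impossible for large $k$. Hence each of the $d$ roots accounts for at most $d$ values of $i$. $\Box$

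\end{document}
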